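\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\En}{\mathsf{E}}

\begin{document}

\title{Polynomial Freiman--Ruzsa Bounds for Sums of Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomial Freiman--Ruzsa conjecture is established for sums of independent random variables in an arbitrary abelian group, up to a logarithmic number of the summands: If $X_1,\ldots,X_n$ are independent and
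$$
\P(X_1+\cdots+X_n\in A)\geq 1/K,\qquad |A+A|\leq K|A|,
$$
then, once $O(\log K)$ summands are discarded, the sum lies with probability at least $K^{-O(1)}$ in a translate of a convex progression of rank $O(\log K)$ and size at most $K^{O(1)}|A|$. The constants are absolute. It follows that the conjecture holds in its $\ell^2$ form for every infinitely divisible law and for every lazy random walk at every time, and in its entropy form for Bernoulli sums with arbitrary coefficients. The main tool is a theorem that lifts a set of characters with small doubling from a torus of any dimension to a Euclidean space of dimension $O(\log K)$.
\end{abstract}

\section{Introduction}

\subsection{Growth of Entropy under Addition}

Let $X$ be a finitely supported random variable in an abelian group $G$, with probability mass function $p$ and entropy $H(X)=-\sum_x p(x)\log p(x)$. Logarithms are natural. For i.i.d.\ copies $X_1,X_2,\ldots$ of $X$ in a torsion-free group, Tao \cite{tao} proved the case $n=1$ of
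\begin{equation}\label{eq:tao}
H(X_1+\cdots+X_{n+1})\geq H(X_1+\cdots+X_n)+\frac12\log\frac{n+1}{n}-o(1),\qquad H(X)\to\infty,
\end{equation}
and conjectured the general case. Gavalakis \cite{gavalakis} proved \eqref{eq:tao} for log-concave laws on $\Z$ by passing to a continuous model of the sum. An extension to $\Z^r$ is given in \cite{fgr}, and Liu \cite{liu} has recently proved the conjecture in general.

These results bound the growth of entropy from below. The present paper concerns the opposite question, which is the main subject of \cite{tao}: What does a law look like if its entropy grows by at most $d$ when an independent copy is added? A discretised Gaussian on a lattice of rank $r$ gains about $\frac r2\log 2$, and a uniform law on a finite subgroup gains nothing. It is believed that, up to errors $O(d)$ in entropy, every example is built from these two.

\subsection{Inverse Sumset Theory}

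A \emph{convex progression} of rank $r$ in $G$ is a set
$$
P=G_*+\phi(\Z^r\cap Q),
$$
where $G_*\leq G$ is a finite subgroup, $\phi:\Z^r\to G$ is a homomorphism and $Q\subset\R^r$ is a symmetric convex body. It is \emph{ellipsoidal} if $Q$ is an ellipsoid. The \emph{polynomial Freiman--Ruzsa (PFR) conjecture} asserts that a finite set with $|A+A|\leq K|A|$, $K\geq2$, is covered by $K^{O(1)}$ translates of a convex progression of rank $O(\log K)$ and size at most $K^{O(1)}|A|$. Boxes do not suffice for this \cite{lovettregev}, while over the integers ellipsoids are as good as general bodies \cite{manners}.

The conjecture has two standard forms for probability measures. The $\ell^2$ form asks that
\begin{equation}\label{eq:flat}
\|\mu*\mu\|_2\geq K^{-1}\|\mu\|_2
\end{equation}
should force $\mu$ to give mass at least $K^{-O(1)}$ to a translate of a progression of rank $O(\log K)$ and size at most $K^{O(1)}\|\mu\|_2^{-2}$. The entropy form uses the Ruzsa distance
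$$
\dd[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
$$
where $X',Y'$ are independent copies of $X,Y$. It asks for a progression $P$ such that both its rank and $\dd[X;U_P]$ are $O(1+\dd[X;X])$, where $U_P$ is uniform on $P$.

Gowers, Green, Manners and Tao proved the conjecture in characteristic $2$ \cite{ggmt}. Combined with \cite{gmt}, this gave the \emph{weak} conjecture in $\Z^D$, which controls the rank of the progression but not its size. In general groups the best known result is due to Raghavan \cite{raghavan}, who improved on Sanders \cite{sanders} and obtained the conjecture with $\log K\log\log K$ in place of $\log K$. The full conjecture is open, even in $\Z$.

Sums of many independent variables have an inverse theory of their own. The inverse Littlewood--Offord theorems of Tao and Vu \cite{taovuLO} and of Nguyen and Vu \cite{nguyenvu}, and Tao's theorem on measures of polynomial growth \cite{taogrowth}, describe such sums by progressions. In those results the growth exponent is fixed, and the rank and all constants depend on it. We obtain the dependence that the PFR conjecture predicts.

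\subsection{Main results and proof ideas}

Throughout, $G$ is an arbitrary abelian group and $C$ is an absolute constant whose value may change from one occurrence to the next. Our main result is:

\begin{theorem}\label{thm:main}
Let $K\geq2$ and let $A\subset G$ be a finite set with $|A+A|\leq K|A|$. Let $X_1,\ldots,X_n$ be independent, finitely supported random variables with $\P(X_1+\cdots+X_n\in A)\geq1/K$. Then there are a set $I\subset\{1,\ldots,n\}$ with $|I|\leq C\log K$, a point $x\in G$, and an ellipsoidal progression $P$ of rank at most $C\log K$ and size at most $K^C|A|$, such that
$$
\P\Bigl(\sum_{i\notin I}X_i\in x+P\Bigr)\geq K^{-C}.
$$
\end{theorem}

\begin{remark}
The PFR conjecture for arbitrary sets amounts to Theorem \ref{thm:main} with $I=\emptyset$; take $n=1$ and $X_1$ uniform on $A$. We do not prove this. The theorem shows that any failure of the conjecture for a sum must be carried by $O(\log K)$ of its summands.
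\end{remark}

For large classes of laws the discarded summands are harmless, and we get the conjecture itself.

\begin{theorem}\label{thm:walks}
Let $K\geq2$ and let $\mu$ be a probability measure on $G$ satisfying \eqref{eq:flat}. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\mu$ is the law of a finite sum of independent random variables, each having an atom of mass at least $1/2$, or
\item $\mu$ is an $n$-th convolution power of a probability measure, for some $n\geq C\log K$.
\end{enumerate}
Then there are $x\in G$ and an ellipsoidal progression $P$ of rank at most $C\log K$ with
$$
|P|\leq K^C\|\mu\|_2^{-2},\qquad \mu(x+P)\geq K^{-C}.
$$
\end{theorem}

Part (a) covers every lazy random walk at every time, and part (b) covers every infinitely divisible law. The order of the rank is optimal: at large times the lazy simple walk on $\Z^r$ satisfies \eqref{eq:flat} with $K=2^{r/4+o(1)}$, and it requires rank $r$.

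\begin{theorem}\label{thm:entropy}
Let $X_1,\ldots,X_n$ be independent, each taking every one of its values with probability at least $1/m$. Let $S=X_1+\cdots+X_n$ and $d=1+\dd[S;S]$. Then there is an ellipsoidal progression $P$ of rank at most $Cd$ with
$$
\dd[S;U_P]\leq Cm^2d.
$$
Moreover, for every $k\geq2$ the sum $S^{(k)}$ of $k$ independent copies of $S$ satisfies
\begin{equation}\label{eq:reverse}
H(S^{(k)})\leq H(S)+Cm^2d\log k.
\end{equation}
\end{theorem}

The case $m=2$ consists of all sums $\sum_i\epsilon_ia_i$ with fair bits $\epsilon_i$ and arbitrary $a_i\in G$. Inequality \eqref{eq:reverse} complements \eqref{eq:tao}. It fails for general laws: for the uniform law on a large set of linearly independent vectors the growth is of order $kd$.

The usual route from small doubling to a progression passes through Bohr sets of radius about $1/\log K$ in dimension at least $\log K$, and loses a factor $K^{\log\log K}$. We avoid any such change of scale by means of the following result. Write $\|t\|$ for the distance from $t\in\R/\Z$ to $0$. Given positive weights $\nu$ on a finite set $\Omega$ and $u\in\R^{\Omega_0}$ with $\Omega_0\subset\Omega$, write $|u|_\nu^2=\sum_{y\in\Omega_0}\nu(y)u_y^2$.

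\begin{theorem}\label{thm:lift}
Let $\Gamma$ be an abelian group, let $\chi_y:\Gamma\to\R/\Z$, $y\in\Omega$, be homomorphisms, and let $d\geq1$. Let $\cS\subset\Gamma$ be a finite non-empty set with
$$
|\cS-\cS|\leq e^d|\cS|,\qquad \sum_{y\in\Omega}\nu(y)\|\chi_y(\xi)\|^2\leq d\quad\text{for all }\xi\in\cS.
$$
Then there are $\Omega_0\subset\Omega$ with $\nu(\Omega\setminus\Omega_0)\leq Cd$ and a subspace $F\leq\R^{\Omega_0}$ with $\dim F\leq Cd$ having the following property. For at least $e^{-Cd}|\cS|$ elements $\xi\in\cS-\cS$ there is $u\in F$ with
$$
|u|_\nu^2\leq Cd,\qquad u_y\equiv\chi_y(\xi)\pmod1\quad\text{for all }y\in\Omega_0.
$$
\end{theorem}

The bounds do not depend on $|\Omega|$, and the weights may be arbitrarily small. As a by-product we obtain the PFR conjecture for Bohr sets that are defined by a mean square over any number of frequencies.

\begin{corollary}\label{cor:bohr}
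There is an absolute constant $C_0$ such that the following holds. Let $B_t=\{\xi\in\Gamma:\sum_y\nu(y)\|\chi_y(\xi)\|^2\leq t^2\}$, and suppose that $|B_{C_0t}|\leq K|B_t|<\infty$ for some $t>0$ and $K\geq2$. Then $B_t$ is covered by $K^C$ translates of an ellipsoidal progression of rank at most $C\log K$ contained in $B_{C_0t}$.
\end{corollary}

We describe the argument. As in Hal\'asz's method \cite{halasz}, a character at which the sum has a large Fourier coefficient is small, in mean square, on the values of the summands. Such characters form a set with small doubling, to which we apply Theorem \ref{thm:lift}. The dual of the subspace $F$ then carries the lattice of the progression. Its size is bounded using Gaussian sums, in the manner of Banaszczyk \cite{banaszczyk}.

To prove Theorem \ref{thm:lift} we lift coordinates from $\R/\Z$ to $\R$ one at a time. Lifting a coordinate raises the entropic doubling by only a constant times its mean square, because a difference reveals where a wrap-around may have occurred (Lemma \ref{lem:wrap}). Unless it is nearly a linear function of the coordinates lifted so far, it also raises a robust notion of dimension by a larger amount. The weak PFR theorem bounds dimension by doubling, so the process stops early. The approximate linear relations are then made exact by passing to a subset that maximises a normalised additive energy, a device related to the connected sets of Shkredov \cite{shkredovconnected}.

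Section \ref{sec:prelim} collects the tools, and Section \ref{sec:proofs} contains the proofs.

\section{Notation and Preliminaries}\label{sec:prelim}

We use the following standard facts \cite{tao,gmt}. The Ruzsa distance satisfies the triangle inequality and $|H(X)-H(Y)|\leq2\dd[X;Y]$. It does not increase when a homomorphism is applied to both variables \cite[Proposition 1.4]{gmt}. For independent $X,Y,Z$,
\begin{equation}\label{eq:submod}
H(X+Y+Z)+H(Y)\leq H(X+Y)+H(Y+Z).
\end{equation}
If $X$ has law $\mu$, then $\|\mu\|_2^2\geq e^{-H(X)}$.

The additive energy $\En(B)$ of a finite set $B$ counts the \emph{quadruples} $x_1+x_2=x_3+x_4$ in $B$. It satisfies $|B|^4/|B-B|\leq\En(B)\leq|B|^3$. By the Balog--Szemer\'edi--Gowers theorem \cite{taovubook}, if $d\geq1$ and $\En(B)\geq e^{-d}|B|^3$, then some $B'\subset B$ has $|B'|\geq e^{-Cd}|B|$ and $|B'-B'|\leq e^{Cd}|B'|$. We also use the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma \cite{taovubook}, and the next two results.

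\begin{lemma}[{\cite[Proposition 1.2]{gmt}}]\label{lem:gmt}
Let $Z$ be finitely supported and $\delta=1+\dd[Z;Z]$. There is a finite non-empty set $A$ with $\dd[U_A;Z]\leq C\delta$ and $|A-A|\leq e^{C\delta}|A|$.
\end{lemma}

\begin{theorem}[Weak PFR, {\cite[Theorem 1.3]{ggmt}}]\label{thm:weak}
If $A\subset\Z^D$ is finite and $|A+A|\leq K|A|$, then some $A'\subset A$ with $|A'|\geq K^{-C}|A|$ has affine dimension at most $C\log K$.
\end{theorem}

\begin{proposition}\label{prop:weak}
Let $Z$ be a finitely supported random variable in a real vector space. There is a subspace $F$ with
$$
\dim F+H(Z\bmod F)\leq C\bigl(1+\dd[Z;Z]\bigr).
$$
\end{proposition}

\begin{proof}
The values of $Z$ generate a free abelian group of finite rank, in which we work. Take $\delta$ and $A$ from Lemma \ref{lem:gmt}. Then $|A+A|\leq e^{C\delta}|A|$, so Theorem \ref{thm:weak} gives $A'\subset A$ with $|A'|\geq e^{-C\delta}|A|$ such that the real span $F$ of $A'-A'$ has dimension at most $C\delta$. We have
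$$
\dd[U_{A'};U_A]\leq\log|A-A|-\tfrac12\log|A|-\tfrac12\log|A'|\leq C\delta,
$$
and hence $\dd[U_{A'};Z]\leq C\delta$. Modulo $F$ the variable $U_{A'}$ is constant, so $\frac12H(Z\bmod F)\leq C\delta$.
\end{proof}

The next lemma measures the cost of lifting one coordinate. It is important that the bound contains no logarithmic factor.

\begin{lemma}\label{lem:wrap}
Let $\ell,\ell'$ be i.i.d.\ and finitely supported in $[-\frac12,\frac12)$. Then
$$
H\bigl(\ell-\ell'\,\big|\,(\ell-\ell')\bmod1\bigr)\leq256\,\E\ell^2.
$$
\end{lemma}

\begin{proof}
Put $\Delta=\ell-\ell'$, $T=\Delta\bmod1$ and $\epsilon=\P(|\ell|\geq\frac18)\leq64\,\E\ell^2$. Let $N$ be the indicator of $\{|\Delta|>\frac34\}$. If $N=1$, then both $|\ell|$ and $|\ell'|$ exceed $\frac14$, so $\P(N=1)\leq\epsilon^2$. The binary entropy of $p$ is at most $2\sqrt p$, and therefore $H(N)\leq2\epsilon$.

Given $T$ there are at most two possible values of $\Delta$, and when $\|T\|<\frac14$ they are distinguished by $N$. If $\|T\|\geq\frac14$, then one of $|\ell|,|\ell'|$ is at least $\frac18$, which has probability at most $2\epsilon$. Thus $H(\Delta|T)\leq2\epsilon+2\epsilon\log2\leq4\epsilon$.
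\end{proof}

Call a finite non-empty set $B$ \emph{connected} if it maximises $\En(B')/|B'|^{5/2}$ among its non-empty subsets $B'$. Let $\P_B$ and $\E_B$ refer to the uniform law on $B$, and put $c_0=10^{-6}$.

\begin{lemma}\label{lem:connected}
Let $B$ be a connected subset of an abelian group, and let $\psi$ be a homomorphism defined on that group.
\begin{enumerate}[label=(\roman*)]
\item If $\P_B(\psi\neq c)\leq c_0$, then $\psi=c$ on $B$.
\item If $\psi$ is real-valued and $\beta:=\P_B(|\psi-c|>\frac12)\leq c_0$, then
$$
\E_B\bigl[(\psi-c)^2;\,|\psi-c|>\tfrac12\bigr]\leq23\beta.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $B_1,B_2\subset B$ have densities $\beta_1,\beta_2$ in $B$, and that every quadruple in $B$ with one term in $B_1$ has another term in $B_2$. We claim that
\begin{equation}\label{eq:contract}
\beta_2\leq c_0\quad\Longrightarrow\quad\beta_1\leq\beta_2/10.
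\end{equation}
By connectedness $\En(B\setminus B_1)\leq(1-\beta_1)\En(B)$, so at least $\beta_1\En(B)$ quadruples meet $B_1$. There are $12$ ways to choose the positions of the two distinguished terms. By H\"older's inequality and connectedness, each choice accounts for at most
$$
\En(B_1)^{1/4}\En(B_2)^{1/4}\En(B)^{1/2}\leq(\beta_1\beta_2)^{5/8}\En(B)
$$
quadruples. Hence $\beta_1\leq12^{8/3}\beta_2^{5/3}\leq800\beta_2^{5/3}$, which gives \eqref{eq:contract}.

For (i), apply \eqref{eq:contract} with $B_1=B_2=\{\psi\neq c\}$. For (ii), apply it with $B_1=\{|\psi-c|>3t\}$ and $B_2=\{|\psi-c|>t\}$, for $t=3^k/2$ and $k\geq0$. This gives $\P_B(|\psi-c|>3^k/2)\leq10^{-k}\beta$. The expectation is therefore at most $\sum_{k\geq0}(3^{k+1}/2)^210^{-k}\beta\leq23\beta$.
\end{proof}

Finally, let $G_*\leq G$ be finite, let $L$ be a full lattice in an $r$-dimensional Euclidean space, and let $\phi:L\to G/G_*$ be a homomorphism. For $t>0$ put
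\begin{equation}\label{eq:Pt}
P_t=\bigcup_{v\in L,\ |v|\leq t}\phi(v)\subset G.
\end{equation}
Since $L$ is free, $\phi$ lifts to $G$, and $P_t$ is an ellipsoidal progression of rank $r$. Clearly $P_s+P_t\subset P_{s+t}$. Taking a maximal $t$-separated subset of $\{v\in L:|v|\leq jt\}$ and comparing volumes gives
\begin{equation}\label{eq:cover}
|P_{jt}|\leq(2j+1)^r|P_t|,\qquad j\geq1.
\end{equation}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:walks}, \ref{thm:entropy} and \ref{thm:lift}}\label{sec:proofs}

We begin with the lifting theorem.

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Let $Z$ be uniform on $\cS$. Let $\ell_y(\xi)\in[-\frac12,\frac12)$ be the representative of $\chi_y(\xi)$. We regard $\ell_y=\ell_y(Z)$ as a random variable and put $e_y=\E\ell_y^2$, so that
\begin{equation}\label{eq:mass}
\sum_y\nu(y)e_y\leq d.
\end{equation}
For $J\subset\Omega$ write $\ell_J=(\ell_y)_{y\in J}$.

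\medskip\noindent\emph{Step 1: choosing the coordinates to lift.}
For a subspace $U\leq\R^J$, let $U\ell$ denote the collection of random variables $(a\cdot\ell_J)_{a\in U}$. Define
$$
g^J_\lambda(U)=\lambda H(U\ell)+|J|-\dim U,\qquad f(J)=\min_{U\leq\R^J}g^J_2(U).
$$
Minima of $g^J_\lambda$ are attained, because it takes finitely many values.

Let $Z'$ be an independent copy of $Z$, with coordinates $\ell'_y$. The variable $\ell_J$ is a homomorphic image of $(Z,\ell_J)$, whose entropy is $H(Z)$. So by Lemma \ref{lem:wrap},
$$
\dd[\ell_J;\ell_J]\leq H(Z-Z')-H(Z)+\sum_{y\in J}H(\ell_y-\ell_y'\,|\,Z-Z')\leq d+256\sum_{y\in J}e_y.
$$
Apply Proposition \ref{prop:weak} to $\ell_J$, and take for $U$ the orthogonal complement of the resulting subspace. We obtain an absolute constant $C_1$ such that
\begin{equation}\label{eq:fbound}
f(J)\leq C_1\Bigl(d+\sum_{y\in J}e_y\Bigr)\quad\text{for every }J\subset\Omega.
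\end{equation}
Put $M=2C_1$ and fix $J$ maximising $f(J)-M\sum_{y\in J}e_y$. The empty set gives the value $0$, so \eqref{eq:fbound} yields $\sum_{y\in J}e_y\leq d$. Thus
\begin{equation}\label{eq:maximal}
f(J)\leq Md,\qquad f(J\cup\{y\})\leq f(J)+Me_y\quad\text{for all }y\notin J.
\end{equation}
Let $U^*$ minimise $g_1^J$, and put $W=U^*\ell$ and $F_0=(U^*)^\perp\leq\R^J$. Since $g_1^J\leq g_2^J$,
\begin{equation}\label{eq:W}
H(W)+\dim F_0\leq Md.
\end{equation}

\medskip\noindent\emph{Step 2: the other coordinates are nearly linear.}
Let $\Omega_1=\{y:Me_y<1\}$. By \eqref{eq:mass}, $\nu(\Omega\setminus\Omega_1)\leq Md$. We claim that for each $y\in\Omega_1$ there is $a_y\in\R^J$ such that
\begin{equation}\label{eq:nearlinear}
R_y:=\ell_y-a_y\cdot\ell_J\quad\text{satisfies}\quad H(R_y|W)\leq Me_y.
\end{equation}
This is trivial for $y\in J$. For $y\notin J$, let $U'\leq\R^{J\cup\{y\}}$ attain $f(J\cup\{y\})$ and put $U=U'\cap\R^J$. If $U'=U$, then $f(J\cup\{y\})=g_2^J(U)+1\geq f(J)+1$, contrary to \eqref{eq:maximal}. So $U'$ is spanned by $U$ and one vector whose $y$-coordinate is $1$. This vector defines $a_y$ and $R_y$, and
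$$
f(J\cup\{y\})=g_2^J(U)+2H(R_y\,|\,U\ell).
$$
By \eqref{eq:maximal},
\begin{equation}\label{eq:both}
g_2^J(U)-f(J)<1,\qquad H(R_y\,|\,U\ell)\leq Me_y.
\end{equation}

It remains to see that $U\subset U^*$. Let $k=\dim U-\dim(U\cap U^*)$. The inequality $g_1^J(U+U^*)\geq g_1^J(U^*)$ says that $H(U\ell\,|\,U^*\ell)\geq k$. Hence $H(U\ell\,|\,(U\cap U^*)\ell)\geq k$, and so
$$
g_2^J(U)-f(J)\geq g_2^J(U)-g_2^J(U\cap U^*)\geq2k-k=k.
$$
Now \eqref{eq:both} forces $k=0$, and \eqref{eq:nearlinear} follows.

\medskip\noindent\emph{Step 3: passing to a connected set.}
Let $c_y(w)$ be a most likely value of $R_y$ given $W=w$. Since $1-p\leq-\log p$, we have $\P(R_y\neq c_y(W))\leq H(R_y|W)$. Therefore
$$
N:=\sum_{y\in\Omega_1}\nu(y)\mathbf 1\{R_y\neq c_y(W)\}
$$
has mean at most $Md$. By Markov's inequality, with probability at least $1/3$ we have $N\leq3Md$ while $W$ takes a value of probability at least $e^{-3H(W)}$. There are at most $e^{3H(W)}$ such values. By \eqref{eq:W} we find a value $w$ and a set $B_0\subset\cS$ with $|B_0|\geq e^{-Cd}|\cS|$, on which $W=w$ and $N\leq3Md$. Write $c_y=c_y(w)$.

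Consider the graph
$$
\widetilde B_0=\{(\xi,\ell_J(\xi)):\xi\in B_0\}\subset\Gamma\times\R^J.
$$
Its differences lie in $\Gamma\times F_0$. A vector of $F_0$ is determined by some fixed set of $\dim F_0$ coordinates, and $\xi-\xi'$ leaves at most two possibilities for each $\ell_y(\xi)-\ell_y(\xi')$. Consequently
$$
|\widetilde B_0-\widetilde B_0|\leq2^{\dim F_0}|\cS-\cS|\leq e^{Cd}|B_0|.
$$
Let $B\subset\widetilde B_0$ maximise $\En(B)/|B|^{5/2}$. Then $B$ is connected, and
$$
|B|^{1/2}\geq\frac{\En(B)}{|B|^{5/2}}\geq\frac{\En(\widetilde B_0)}{|B_0|^{5/2}}\geq e^{-Cd}|B_0|^{1/2}.
$$
Thus $|B|\geq e^{-Cd}|\cS|$. We identify $B$ with its projection to $\Gamma$.

\medskip\noindent\emph{Step 4: making the relations exact.}
For $y\in\Omega_1$ let $\beta_y=\P_B(R_y\neq c_y)$. Since $N\leq3Md$ on $B$, we have $\sum_{y\in\Omega_1}\nu(y)\beta_y\leq3Md$. Hence $\Omega_0=\{y\in\Omega_1:\beta_y\leq c_0\}$ satisfies $\nu(\Omega\setminus\Omega_0)\leq Cd$. For $y\in\Omega_0$ and $\xi\in B$ put
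$$
u_y(\xi)=a_y\cdot\ell_J(\xi)+c_y.
$$
Outside a proportion $\beta_y$ of $B$ this equals $\ell_y(\xi)$. Lemma \ref{lem:connected}(i), applied to the homomorphism $(\xi,z)\mapsto\chi_y(\xi)-a_y\cdot z\bmod1$, shows that
$$
u_y(\xi)\equiv\chi_y(\xi)\pmod1\quad\text{for every }\xi\in B.
$$
Lemma \ref{lem:connected}(ii), applied to $(\xi,z)\mapsto a_y\cdot z$, shows that $\E_Bu_y^2\leq\E_B\|\chi_y\|^2+23\beta_y$. Summing with the weights $\nu$ gives $\E_B|u|_\nu^2\leq Cd$. So $|u(\xi)|_\nu^2\leq Cd$ for at least half of the elements $\xi\in B$.

Fix one such element $\xi_0$, and let $F$ be the image of $F_0$ under the linear map $z\mapsto(a_y\cdot z)_{y\in\Omega_0}$. For each such $\xi$, the vector $u(\xi)-u(\xi_0)$ lies in $F$, lifts $\xi-\xi_0$, and has squared norm at most $Cd$.
\end{proof}

The three theorems on sums will follow from a single statement. It says that, outside events of small total probability, the summands are images of lattice vectors with small total second moment.

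\begin{proposition}\label{prop:structure}
Let $X_1,\ldots,X_n$ be independent and finitely supported in $G$, and let $\mu$ be the law of their sum. Let $K\geq2$ and $d=\log(2K)$. Suppose that $\sigma$ is a finitely supported probability measure with
\begin{equation}\label{eq:hyp}
\|\sigma*\sigma*\mu\|_2\geq K^{-1}\|\sigma\|_2.
\end{equation}
Then there are points $b_i\in G$, a finite set $\Omega_0\subset G$, data $G_*,L,\phi$ as in \eqref{eq:Pt} of rank $r\leq Cd$, and a map $v:\Omega_0\to L$ with $y\in\phi(v(y))$ for all $y\in\Omega_0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_i\P(X_i-b_i\notin\Omega_0)\leq Cd$;
\item $\sum_i\E\bigl[|v(X_i-b_i)|^2;\,X_i-b_i\in\Omega_0\bigr]=r$;
\item $|P_t|\leq\exp(Cd+Ct\sqrt d)\,\|\sigma\|_2^{-2}$ for every $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $G$ is finitely generated. Let $\widehat G$ be the compact group of homomorphisms $G\to\R/\Z$, with Haar probability measure $\mathfrak m$. Write $\widehat\mu(\xi)=\sum_x\mu(x)e^{2\pi i\xi(x)}$, $\theta=\|\sigma\|_2^2$ and $\tau=1/(2K)$.

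\medskip\noindent\emph{Step 1: a set of characters with small doubling.}
Let $N$ be a factorial so large that $G\to G/NG$ is injective on the supports of $\sigma$ and of $\sigma*\sigma*\mu$. Let $\Gamma_N\subset\widehat G$ be the finite dual of $G/NG$, and let $\mathfrak m_N$ be its uniform probability measure. Put
$$
\cS_1=\{\xi\in\Gamma_N:|\widehat\sigma(\xi)|\geq\tau,\ |\widehat\mu(\xi)|\geq\tau\}.
$$
Outside $\cS_1$ we have $|\widehat\sigma|^4|\widehat\mu|^2\leq\tau^2|\widehat\sigma|^2$. By Parseval's identity and \eqref{eq:hyp}, $K^{-2}\theta\leq\mathfrak m_N(\cS_1)+\tau^2\theta$. That is, $\mathfrak m_N(\cS_1)\geq3\tau^2\theta$.

Let $X_i'$ be independent copies of the $X_i$. Using $1-\cos2\pi t\geq8\|t\|^2$, we have for $\xi\in\cS_1$
$$
\tau^2\leq\prod_i\E\cos2\pi\xi(X_i-X_i')\leq\exp\Bigl(-8\sum_i\E\|\xi(X_i-X_i')\|^2\Bigr).
$$
So the last sum is at most $d/4$. Average over $\xi\in\cS_1$, and fix values $b_i$ of the $X_i'$ for which this average is at most $d/4$. Define
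$$
\nu(y)=\sum_i\P(X_i-b_i=y),\qquad\Omega=\{y\in G:\nu(y)>0\}.
$$
By Markov's inequality, the set $\cS_2$ of those $\xi\in\cS_1$ with $\sum_y\nu(y)\|\xi(y)\|^2\leq d$ has $\mathfrak m_N(\cS_2)\geq\tau^2\theta$.

Subsets of a large spectrum have large energy \cite{shkredovspectrum}; we recall the argument. On $G/NG$ let
$$
h(x)=\int_{\cS_2}\frac{|\widehat\sigma(\xi)|}{\widehat\sigma(\xi)}\,e^{2\pi i\xi(x)}\,d\mathfrak m_N(\xi).
$$
Then $\tau\,\mathfrak m_N(\cS_2)\leq\sum_x\sigma(x)h(x)\leq\|\sigma\|_{4/3}\|h\|_4$. Moreover $\|\sigma\|_{4/3}^4\leq\theta$ by H\"older's inequality, and $\|h\|_4^4\leq\En(\cS_2)/|\Gamma_N|^3$. It follows that
$$
\En(\cS_2)\geq\tau^4\,\frac{\mathfrak m_N(\cS_2)}{\theta}\,|\cS_2|^3\geq\tau^6|\cS_2|^3.
$$
The Balog--Szemer\'edi--Gowers theorem now gives $\cS\subset\cS_2$ with $\mathfrak m_N(\cS)\geq e^{-Cd}\theta$ and $|\cS-\cS|\leq e^{Cd}|\cS|$.

\medskip\noindent\emph{Step 2: lifting, and the limit $N\to\infty$.}
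Apply Theorem \ref{thm:lift} with $\chi_y(\xi)=\xi(y)$ and with $Cd$ in place of $d$. We obtain a set $\Omega_0$, which satisfies (i), and a subspace $F_N\leq\R^{\Omega_0}$ of dimension at most $Cd$. For $F\leq\R^{\Omega_0}$ consider the closed set
$$
D(F)=\bigl\{\xi\in\widehat G:\text{ some }u\in F\text{ with }|u|_\nu\leq R\text{ has }u_y\equiv\xi(y)\text{ for all }y\in\Omega_0\bigr\},
$$
where $R=C\sqrt d$. The theorem gives $\mathfrak m_N(D(F_N))\geq e^{-Cd}\theta$.

Along a subsequence of $N$, the points $b_i$, the set $\Omega_0$ and $\dim F_N$ are constant, and $F_N$ converges to a subspace $F$. By compactness, every closed neighbourhood of $D(F)$ contains $D(F_N)$ for large $N$. Also $\mathfrak m_N\to\mathfrak m$ weakly, since the subgroups $NG$ decrease to $\{0\}$. Hence
\begin{equation}\label{eq:D}
\mathfrak m(D(F))\geq e^{-Cd}\theta.
\end{equation}

\medskip\noindent\emph{Step 3: the lattice.}
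Let $G_0$ be the subgroup generated by $\Omega_0$. Let $\pi:\Z^{\Omega_0}\to G_0$ be given by $\pi(k)=\sum_yk_yy$, and put $\cR=\ker\pi$. Orthogonal complements in this step refer to the standard dot product. A vector $u\in\R^{\Omega_0}$ lifts a character of $G_0$ exactly when $k\cdot u\in\Z$ for all $k\in\cR$. We replace $F$ by the span of its vectors with this property, which does not change $D(F)$.

We claim that $\cR^\perp\subset F$. The restrictions of the elements of $D(F)$ to $G_0$ form a set of positive measure in $\widehat{G_0}$. By Steinhaus's theorem, its difference set is a neighbourhood of $0$. So for $w\in\cR^\perp$ we have $sw\in F+\Z^{\Omega_0}$ for all small real $s$. Two different values of $s$ must use the same integer vector, and therefore $w\in F$.

Every vector that lifts a character is congruent modulo $\cR^\perp$ to a rational vector. Thus $F$ has a rational basis. Give $F$ the inner product associated with $|\cdot|_\nu$, and put $r=\dim F$. For $k\in\Z^{\Omega_0}$ define $\bar v(k)\in F$ by
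$$
\langle\bar v(k),u\rangle=k\cdot u\quad\text{for all }u\in F.
$$
Since $F$ is rational, $L=\bar v(\Z^{\Omega_0})$ is a full lattice in $F$. The kernel of $\bar v$ lies in $F^\perp$, which is contained in the span of $\cR$. So $G_*=\pi(\ker\bar v)$ is a finitely generated torsion group, and hence finite. Now $\phi(\bar v(k))=\pi(k)+G_*$ defines a homomorphism $L\to G/G_*$. Let $v(y)$ be the image under $\bar v$ of the $y$-th basis vector, so that $y\in\phi(v(y))$.

If $u^{(1)},\ldots,u^{(r)}$ is an orthonormal basis of $F$, then
$$
\sum_{y\in\Omega_0}\nu(y)|v(y)|^2=\sum_{j=1}^r\sum_{y\in\Omega_0}\nu(y)\bigl(u^{(j)}_y\bigr)^2=r,
$$
which is (ii). Finally, let $\xi\in D(F)$ have the lift $u$. Then $\xi(\pi(k))\equiv\langle\bar v(k),u\rangle$ for all $k$. So $\xi$ vanishes on $G_*$, and $\xi\circ\phi\equiv\langle\,\cdot\,,u\rangle$ on $L$. Lemma \ref{lem:dual} of the Appendix and \eqref{eq:D} give (iii).
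\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be uniform on $A$, and let $\mu$ be the law of the sum. The measure $\sigma*\sigma*\mu$ gives mass at least $1/K$ to $A+A+A$, a set of size at most $K^3|A|$. By Cauchy--Schwarz, \eqref{eq:hyp} holds with $K^3$ in place of $K$. We apply Proposition \ref{prop:structure}.

Let $q_i=\P(X_i-b_i\notin\Omega_0)$ and $I=\{i:q_i>\frac12\}$. By (i), $|I|\leq Cd$. The event that $X_i-b_i\in\Omega_0$ for all $i\notin I$ has probability
$$
\prod_{i\notin I}(1-q_i)\geq4^{-\sum_iq_i}\geq e^{-Cd}.
$$
Conditionally on this event, the vectors $v(X_i-b_i)$, $i\notin I$, are independent. By (ii), their sum $V$ satisfies $\E|V-\E V|^2\leq2r$. Comparing $V$ with an independent copy, we find $v_0\in L$ with $\E|V-v_0|^2\leq4r$. So for $t=\sqrt{8(r+1)}$ we have $|V-v_0|\leq t$ with conditional probability at least $1/2$. Since $\sum_{i\notin I}(X_i-b_i)\in\phi(V)$, we conclude that for some $x\in G$,
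\begin{equation}\label{eq:concentration}
\P\Bigl(\sum_{i\notin I}X_i\in x+P_t\Bigr)\geq e^{-Cd}.
\end{equation}
By (iii), $|P_t|\leq e^{Cd}|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walks}]
Condition each summand on a large finite set, chosen to contain its atom in case (a) and to be the same for all summands in case (b). This changes $\mu$ arbitrarily little in $\ell^1$, and hence in $\ell^2$. So, after replacing $K$ by $2K$, we may assume that the summands are finitely supported.

By Parseval's identity and Cauchy--Schwarz, $\|\mu*\mu\|_2^2\leq\|\mu\|_2\|\mu*\mu*\mu\|_2$. Hence \eqref{eq:hyp} holds with $\sigma=\mu$ and with $K^2$ in place of $K$. The preceding proof gives \eqref{eq:concentration} with $|I|\leq Cd$, and (iii) gives $|P_{2t}|\leq e^{Cd}\|\mu\|_2^{-2}$.

In case (a), the sum $\sum_{i\in I}X_i$ has an atom of mass at least $2^{-|I|}$. So $\mu$ gives mass at least $e^{-Cd}$ to a translate of $P_t$.

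In case (b), we have $|I|\leq n/2$, provided that the constant in the hypothesis is large enough. Fixing the values of $n-2|I|$ of the summands in \eqref{eq:concentration}, we see that a sum of $|I|$ summands also lies in some translate of $P_t$ with probability at least $e^{-Cd}$. By independence, $\mu$ gives mass at least $e^{-Cd}$ to a translate of $P_t+P_t\subset P_{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Apply Lemma \ref{lem:gmt} to $S$. Let $\sigma$ be uniform on the resulting set $A$, and let $\mu$ be the law of $S$. Then $\log|A|\leq H(S)+Cd$. By \eqref{eq:submod}, for independent $U_A,U_A',S$,
$$
H(U_A+U_A'-S)\leq2H(U_A-S)-H(S)=\log|A|+2\dd[U_A;S].
$$
Reflecting $\mu$ does not change $\|\sigma*\sigma*\mu\|_2$, so \eqref{eq:hyp} holds with $K=e^{Cd}$. Apply Proposition \ref{prop:structure}, and put $t=\sqrt{2(r+1)}$ and $P=P_t$. By (iii),
\begin{equation}\label{eq:Psize}
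\log|P|\leq H(S)+Cd.
\end{equation}

This time let $I$ be the set of all $i$ with $\P(X_i-b_i\notin\Omega_0)>0$. Each of these probabilities is at least $1/m$, so $|I|\leq Cmd$ by (i). Fix $k\geq1$ and write $S^{(k)}=T_1+T_0$, where $T_1$ collects the copies of the $X_i$ with $i\in I$. A sum of $k$ copies of $X_i$ is determined by the number of times that each value occurs. Hence
$$
H(T_1)\leq|I|\,m\log(k+1).
$$

After a fixed translation, $T_0$ lies in $\phi(V)$, where $V$ is a sum of independent $L$-valued vectors. By (ii), $\E|V-\E V|^2\leq kr$. Choose $v_0\in L$ with $\E|V-v_0|^2\leq2kr$, and let
$$
Y=\bigl\lceil|V-v_0|/(t\sqrt k)\bigr\rceil.
$$
This is a non-negative integer with $\E Y\leq2$, so $H(Y)\leq2$. Let $U_P$ be independent of everything else. Given $Y$, the variable $T_0-U_P$ lies in a fixed translate of $P_{(Y\sqrt k+1)t}$. By \eqref{eq:cover} and Jensen's inequality,
$$
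H(T_0-U_P)\leq2+\log|P|+r\log(4\sqrt k+3).
$$
Altogether,
$$
H(S^{(k)}-U_P)\leq\log|P|+Cm^2d\log(k+1).
$$
For $k=1$, this and \eqref{eq:Psize} give $\dd[S;U_P]\leq Cm^2d$. For $k\geq2$ they give \eqref{eq:reverse}, since $H(S^{(k)})\leq H(S^{(k)}-U_P)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bohr}]
Rescale $\nu$ so that $t^2=d=\log(2K)$, and take $C_0\geq3$. Since $B_t-B_t\subset B_{2t}$, Theorem \ref{thm:lift} applies to $\cS=B_t$. It gives $D\subset B_{2t}$ with $|D|\geq e^{-Cd}|B_t|$, whose elements have lifts $u(\xi)\in F$ of norm at most $R=C\sqrt d$. Let $\Lambda\leq\Gamma\times F$ be generated by the pairs $(\xi,u(\xi))$, $\xi\in D$, and let
$$
P=\{\xi:(\xi,u)\in\Lambda\text{ for some }u\text{ with }|u|_\nu\leq2R\}.
$$
For $\xi\in P$ we have $\sum_y\nu(y)\|\chi_y(\xi)\|^2\leq4R^2+\nu(\Omega\setminus\Omega_0)$. So $P\subset B_{C_0t}$ if $C_0$ is large enough.

In particular $P$ is finite. Since $\xi$ determines $u$ modulo $\Z^{\Omega_0}$, only finitely many elements of $\Lambda$ have $|u|_\nu\leq2R$. So $\Lambda$ projects onto a discrete subgroup of $F$ with finite kernel, and $P$ is an ellipsoidal progression of rank at most $\dim F$. It contains $D-D$. By Ruzsa's covering lemma, $B_t$ is covered by at most $|B_{3t}|/|D|\leq K^C$ translates of $D-D$.
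\end{proof}

\appendix

\section{A Duality Lemma}

The following estimate was used in the proof of Proposition \ref{prop:structure}. It does not depend on the rank. The method is that of \cite{banaszczyk}.

\begin{lemma}\label{lem:dual}
Let $G$ be finitely generated, and let $G_*,L,\phi,P_t$ be as in \eqref{eq:Pt}. For $R>0$, let $D_R$ be the set of $\xi\in\widehat G$ that vanish on $G_*$ and for which there is a vector $u$ with $|u|\leq R$ and $\xi(\phi(v))\equiv\langle v,u\rangle\pmod1$ for all $v\in L$. Then
$$
|P_t|\;\mathfrak m(D_R)\leq e^{2\pi Rt}.
$$
\end{lemma}

\begin{proof}
For a discrete subgroup $\Lambda$ of a Euclidean space, a vector $z$ and $a>0$, pairing $w$ with $-w$ gives
\begin{equation}\label{eq:shift}
\sum_{w\in\Lambda}e^{-a|w+z|^2}\geq e^{-a|z|^2}\sum_{w\in\Lambda}e^{-a|w|^2}.
\end{equation}
Put $s=t/R$, and define a summable function on $G$ by
$$
g(x)=\sum_{v\in L:\ x\in\phi(v)}e^{-\pi|v|^2/s}.
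$$
By \eqref{eq:shift} with $\Lambda=\ker\phi$, we have $g(x)\geq e^{-\pi Rt}g(0)$ for $x\in P_t$. Hence
$$
\widehat g(0)\geq|P_t|\,e^{-\pi Rt}g(0).
$$

If $\xi$ does not vanish on $G_*$, then $\widehat g(\xi)=0$. Otherwise $\xi\circ\phi\equiv\langle\,\cdot\,,u\rangle$ for some $u$, and Poisson summation gives
$$
\widehat g(\xi)=\kappa\sum_{w\in L^*}e^{-\pi s|w+u|^2},
$$
where $L^*$ is the dual lattice and $\kappa>0$ does not depend on $\xi$. So $\widehat g\geq0$ everywhere, and by \eqref{eq:shift}, $\widehat g\geq e^{-\pi Rt}\,\widehat g(0)$ on $D_R$. Therefore
$$
g(0)=\int\widehat g\,d\mathfrak m\geq\mathfrak m(D_R)\,e^{-\pi Rt}\,\widehat g(0)\geq\mathfrak m(D_R)\,|P_t|\,e^{-2\pi Rt}g(0).
$$
Dividing by $g(0)>0$ completes the proof.
\end{proof}

\end{document}
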